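\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\E}{\mathscr E}
\newcommand{\cd}{\mathscr D}
\newcommand{\dg}{\mathfrak D}
\newcommand{\ri}{\mathrm i}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\OLA}{\mathrm{OL}_{\mathrm A}}
\newcommand{\LIA}{\mathrm{Lip}_{\mathrm A}}
\newcommand{\CAb}{\mathrm C_{\mathrm A,\infty}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Functions of dissipative operators without factorization]
{Operator Lipschitz functions of dissipative operators:
a proof without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

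\begin{abstract}
We give a short proof of the theorem of Aleksandrov and Peller that expresses
$f(L_1)-f(L_2)$, and more generally $f(L_1)R-Rf(L_2)$, as a double operator
integral, for maximal dissipative operators $L_1$, $L_2$ and an analytic operator
Lipschitz function $f$. The Lipschitz type estimates follow with the best
constant. Earlier proofs depend on a Haagerup factorization of the divided
difference of $f$ with analytic factors. We replace it with Fubini's theorem,
applied to operators of rank one.
\end{abstract}

\maketitle

\section{\bf Introduction}

Since the work of Farforovskaya \cite{F} it has been known that the Lipschitz
condition on a function $f$ on $\R$ is too weak to guarantee the estimate
\begin{equation}\label{ol}
\|f(A)-f(B)\|\le c\,\|A-B\|
\end{equation}
for all bounded self-adjoint $A$ and $B$. When \eqref{ol} does hold, $f$ is said
to be {\it operator Lipschitz}, and the least $c$ is denoted by
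$\|f\|_{\OL(\R)}$. The standard reference is the survey \cite{AP1}. Johnson and
Williams \cite{JW} proved that such a function has a derivative at each point of
$\R$ (see also \cite[\S\,3.3]{AP1}). Its divided difference
$$
(\dg f)(x,y)=\frac{f(x)-f(y)}{x-y}\quad(x\ne y),\qquad (\dg f)(x,x)=f'(x),
$$
is thus defined on all of $\R^2$. The Birman--Solomyak formula (see \cite{BS})
represents $f(A)-f(B)$ as a double operator integral of $\dg f$.

Let $\C_+$ be the open upper half-plane. The class $\OLA(\C_+)$ consists of the
continuous functions on $\clos\C_+$ that are analytic in $\C_+$ and satisfy
\eqref{ol} for all bounded normal operators with spectra in $\clos\C_+$. The least
constant is denoted by $\|f\|_{\OLA}$. Aleksandrov and Peller \cite{AP2} proved
that for $f\in\OLA(\C_+)$, maximal dissipative operators $L_1$, $L_2$ with
semi-spectral measures $\E_1$, $\E_2$, and a bounded operator $R$,
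\begin{equation}\label{main}
f(L_1)R-Rf(L_2)=\iint_{\R\times\R}(\dg f)(x,y)\,d\E_1(x)\,(L_1R-RL_2)\,d\E_2(y)
\end{equation}
as soon as $L_1R-RL_2$ is bounded, and that consequently
\begin{equation}\label{est}
\|f(L_1)R-Rf(L_2)\|\le\|f\|_{\OLA}\|L_1R-RL_2\|.
\end{equation}
The principal case is $R=I$. For the corresponding estimates for contractions,
see Kissin and Shulman \cite{KS} and \cite[\S\,3.9]{AP1}.

We know of two proofs: the original one, and the one given for $R=I$ in
\cite[\S\,6]{AP3}, which deals with bounded $f$ first and then approximates. Both
start from \cite[Theorem 3.9.6]{AP1}, a refinement of the Grothendieck--Haagerup
description of Schur multipliers. It provides an expansion
\begin{equation}\label{fact}
(\dg f)(x,y)=\sum_n\varphi_n(x)\psi_n(y),\qquad
\sup\sum_n|\varphi_n|^2<\infty,\quad\sup\sum_n|\psi_n|^2<\infty,
\end{equation}
in which all the $\varphi_n$ and $\psi_n$ are {\it analytic}. Analyticity of the
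factors is what allows resolvents to be moved through the integral, even though
$\E_1$ and $\E_2$ are not projection valued. The recent paper \cite{AP4} on
relatively bounded perturbations uses a factorization of the same kind.

The aim of this note is to prove \eqref{main} and \eqref{est} with no
factorization at all. The observation is that the identities which move the
resolvents are weak-$*$ continuous in the operator being integrated, so they need
only be checked in rank one. There the double operator integral is an ordinary
iterated integral, and it is enough that $\dg f$ is analytic in each variable
separately. Bounded and unbounded $f$, differences and quasicommutators are all
covered by one computation. The outside results that enter the proof are those
needed to state \eqref{main}: the Sz.-Nagy--Foia\c s calculus, the
Johnson--Williams theorem, and the duality between compact, trace class and bounded
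operators.

Several ingredients are borrowed. Multiplying \eqref{main} by resolvents on both
sides is the device of \cite{AP2}, and the commutation of the integral with
resolvents is singled out in \cite[\S\,6]{AP3}. The definition of the integral by
duality goes back to Birman and Solomyak. Theorem \ref{bound} below belongs to the
classical self-adjoint theory (see \cite{Pe1} and \cite{AP1}), as do the block
matrix and the discretization used for it. We prove it in full, starting from
\eqref{ol}.

The functional calculus is recalled in \S\,\ref{diss}, and double operator
integrals are treated in \S\,\ref{doi}. Formula \eqref{main} is proved in
\S\,\ref{repr}, and the estimates are deduced in \S\,\ref{lip}.

\section{\bf Dissipative operators and their functional calculus}\label{diss}

All Hilbert spaces are separable. An operator $L$ with dense domain $\cd_L$ in
$\h$ is {\it maximal dissipative} if $\im(Lu,u)\ge0$ on $\cd_L$ and no proper
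extension of $L$ has this property. In this case $L+\ri I$ maps $\cd_L$
bijectively onto $\h$ and has a bounded inverse.

Let $\CAb$ be the algebra of bounded continuous functions on $\clos\C_+$ that are
analytic in $\C_+$. We use the following facts from \cite[Ch.~III, IV]{SNF}. The
operator $L$ has a minimal resolvent self-adjoint dilation, acting in a space
$\K\supset\h$. If $E$ is the spectral measure of the dilation, then
$\E(\Delta)=P_\h E(\Delta)|\h$ is called the {\it semi-spectral measure} of $L$.
The map
$$
g\mapsto g(L)=\int_\R g\,d\E,\qquad g\in\CAb,
$$
is linear and {\it multiplicative}, and
$$
r(L)=(L+\ri I)^{-1},\qquad\text{where}\quad r(z)=(z+\ri)^{-1}.
$$

Let $\LIA(\C_+)$ be the class of Lipschitz functions on $\clos\C_+$ that are
analytic in $\C_+$. For $f$ in this class, $f_\ri=rf$ belongs to $\CAb$, and one
defines $f(L)=(L+\ri I)f_\ri(L)$ on its natural domain. Because $f_\ri(L)$
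commutes with $r(L)$, this domain contains $\cd_L$, and
\begin{equation}\label{fL}
f(L)r(L)=f_\ri(L),\qquad r(L)f(L)u=f_\ri(L)u\quad(u\in\cd_{f(L)}).
\end{equation}

\section{\bf Double operator integrals and divided differences}\label{doi}

Let $\E_1$ and $\E_2$ be semi-spectral measures on $\R$ acting in $\h$. They are
compressions of spectral measures $E_1$ and $E_2$ acting in $\K_1$ and $\K_2$. For
a bounded Borel function $\Phi$ on $\R^2$ we write
$$
T_\Phi(Q)=\iint_{\R\times\R}\Phi(x,y)\,d\E_1(x)\,Q\,d\E_2(y).
$$
(Such integrals were introduced for semi-spectral measures in \cite{Pe2}.) If
$Q=(\,\cdot\,,a)b$ has rank one, this operator is defined by
\begin{equation}\label{one}
(T_\Phi(Q)u,v)=\iint_{\R\times\R}\Phi(x,y)\,d(\E_1(x)b,v)\,d(\E_2(y)u,a),
\qquad u,v\in\h,
\end{equation}
an integral with respect to the product of two finite complex measures. Linearity
defines $T_\Phi(Q)$ for all $Q$ of finite rank, and for such $Q$ it is clear that
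\begin{equation}\label{prod}
T_\Phi(Q)=\Big(\int\varphi\,d\E_1\Big)Q\Big(\int\psi\,d\E_2\Big)
\qquad\text{if}\quad\Phi(x,y)=\varphi(x)\psi(y).
\end{equation}

Suppose that
\begin{equation}\label{schur}
\|T_\Phi(Q)\|\le c\,\|Q\|
\end{equation}
for all $Q$ of finite rank. Then the functional $Q\mapsto(T_\Phi(Q)u,v)$ extends
to the compact operators. Hence
\begin{equation}\label{dual}
(T_\Phi(Q)u,v)=\trace(QN_{u,v})
\end{equation}
for a unique operator $N_{u,v}$ of trace norm at most $c\|u\|\|v\|$. By
uniqueness, $N_{u,v}$ is sesquilinear in $u,v$. So \eqref{dual} defines
$T_\Phi(Q)$ for every bounded $Q$, inequality \eqref{schur} remains true, and
{\it $(T_\Phi(Q)u,v)$ is a weak-$*$ continuous function of $Q$}.

\medskip

{\bf Remark.} This is the same integral as in \cite{AP2}. There $\Phi$ is expanded
as in \eqref{fact}, and the integral is defined as $\sum X_nQY_n$, with
$X_n=\int\varphi_n\,d\E_1$ and $Y_n=\int\psi_n\,d\E_2$. Since
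$\sum\|X_n^*v\|^2$ and $\sum\|Y_nu\|^2$ are finite, $\sum(X_nQY_nu,v)$ is weak-$*$
continuous in $Q$. It equals $(T_\Phi(Q)u,v)$ in finite rank, by \eqref{prod} and
dominated convergence, and therefore for all $Q$. The proofs below do not use this
remark.

\begin{thm}\label{bound}
If $f$ is operator Lipschitz on $\R$, then $\Phi=\dg f$ satisfies \eqref{schur}
with $c=\|f\|_{\OL(\R)}$.
\end{thm}

\Pf Let $A$ and $B$ be bounded self-adjoint operators on $\K_1$ and $\K_2$, and
let $X:\K_2\to\K_1$ be bounded. Put
$$
C=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad
S=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
$$
Apply \eqref{ol} to $e^{\ri\tau S}Ce^{-\ri\tau S}$ and $C$, divide by $\tau>0$ and
let $\tau\to0$. This gives $\|f(C)S-Sf(C)\|\le c\|CS-SC\|$. The matrix $CS-SC$ has
zero diagonal, and its other entries are $AX-XB$ and $-(AX-XB)^*$. Hence
\begin{equation}\label{comm}
\|f(A)X-Xf(B)\|\le c\,\|AX-XB\|.
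\end{equation}

Now let $\alpha_n(x)=\lfloor nx\rfloor/n$ for $|x|\le n$ and $\alpha_n(x)=0$
otherwise, and let $\beta_n=\alpha_n+\frac3{2n}$. The ranges of $\alpha_n$ and
$\beta_n$ are finite and disjoint; let $s$ and $t$ run over them. Given $Q$ of
finite rank, put
$$
Q_{st}=E_1(\alpha_n^{-1}\{s\})\,QP_\h\,E_2(\beta_n^{-1}\{t\})
$$
and take
$$
A=\int\alpha_n\,dE_1,\qquad B=\int\beta_n\,dE_2,\qquad
X=\sum_{s,t}\frac{Q_{st}}{s-t}.
$$
Then $AX-XB=QP_\h$ and $f(A)X-Xf(B)=\sum_{s,t}(\dg f)(s,t)Q_{st}$. By
\eqref{prod}, the compression of the last operator to $\h$ is $T_{\Phi_n}(Q)$,
where $\Phi_n(x,y)=(\dg f)(\alpha_n(x),\beta_n(y))$. So \eqref{comm} yields
$\|T_{\Phi_n}(Q)\|\le c\|Q\|$.

Finally, $|\Phi_n|\le c$ and $\Phi_n\to\dg f$ everywhere. Off the diagonal this is
the continuity of $f$. On the diagonal it follows from the existence of $f'(x)$,
because $\alpha_n(x)\le x<\beta_n(x)$ for $n\ge|x|$. By dominated convergence in
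\eqref{one}, $T_{\Phi_n}(Q)\to T_{\dg f}(Q)$ in the weak operator topology, and
the bound passes to the limit. $\bl$

\section{\bf The integral representation}\label{repr}

Throughout this section, $L_1$ and $L_2$ are maximal dissipative operators with
semi-spectral measures $\E_1$ and $\E_2$, and $f$ is a function in $\LIA(\C_+)$
whose restriction to $\R$ is operator Lipschitz. Every $f\in\OLA(\C_+)$ is such a
function, and $\|f\|_{\OL(\R)}\le\|f\|_{\OLA}$, because scalars and self-adjoint
operators are normal. We abbreviate
$$
T=T_{\dg f},\qquad r_j=(L_j+\ri I)^{-1}.
$$
By Theorem \ref{bound}, $T$ is defined on all bounded operators. The first theorem
assumes no relation between $L_1$ and $L_2$.

\begin{thm}\label{key}
For every bounded operator $Q$,
\begin{gather}
T(r_1Q)=r_1T(Q),\qquad T(Qr_2)=T(Q)r_2,\label{mod}\\
T(Qr_2-r_1Q)=f_\ri(L_1)Qr_2-r_1Qf_\ri(L_2).\label{res}
\end{gather}
\end{thm}

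\Pf The matrix entries of both sides of each identity are linear and weak-$*$
continuous in $Q$, and finite rank operators are weak-$*$ dense. So we may assume
that $Q=(\,\cdot\,,a)b$.

For $y\in\R$, the function $F_y(z)=(f(z)-f(y))/(z-y)$ is bounded and analytic in
$\C_+$. It is thus the Poisson integral of its boundary function
$(\dg f)(\cdot,y)$, which is continuous on $\R$. Hence $F_y\in\CAb$. Integrating
first in $x$ in \eqref{one}, we get, with $\mu=(\E_2(\cdot)u,a)$,
\begin{align*}
(T(r_1Q)u,v)&=\int\big(F_y(L_1)r_1b,v\big)\,d\mu(y),\\
(r_1T(Q)u,v)&=\int\big(r_1F_y(L_1)b,v\big)\,d\mu(y),\\
(T_{r(x)\dg f}(Q)u,v)&=\int\big((rF_y)(L_1)b,v\big)\,d\mu(y).
\end{align*}
The three integrands coincide, since the calculus is multiplicative. Integrating
first in $y$, we find in the same way that
$$
T(Qr_2)=T(Q)r_2=T_{r(y)\dg f}(Q);
$$
this time the integrands are $(r_2F_x(L_2)u,a)$, $(F_x(L_2)r_2u,a)$ and
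$((rF_x)(L_2)u,a)$. This proves \eqref{mod}. It also shows that
$T(Qr_2-r_1Q)=T_\Psi(Q)$, where
$$
\Psi(x,y)=\big(r(y)-r(x)\big)(\dg f)(x,y)=f_\ri(x)r(y)-r(x)f_\ri(y).
$$
Now \eqref{res} follows from \eqref{prod}. $\bl$

\medskip

For a bounded operator $R$, the statement that {\it $L_1R-RL_2$ is bounded} means
that $R\cd_{L_2}\subset\cd_{L_1}$ and that $L_1R-RL_2$ agrees on $\cd_{L_2}$ with
a bounded operator. We use the same notation for that operator.

\begin{thm}\label{formula}
Let $R$ be a bounded operator such that $L_1R-RL_2$ is bounded. Then \eqref{main}
holds on $\cd_{L_2}$. In particular, if $L_1-L_2$ is bounded, then
$$
f(L_1)-f(L_2)=\iint_{\R\times\R}(\dg f)(x,y)\,d\E_1(x)\,(L_1-L_2)\,d\E_2(y)
$$
on $\cd_{L_1}=\cd_{L_2}$.
\end{thm}

\Pf Let $K=L_1R-RL_2$. On $\cd_{L_2}$ we have $K=(L_1+\ri I)R-R(L_2+\ri I)$, whence
$r_1Kr_2=Rr_2-r_1R$. By \eqref{mod}, \eqref{res} and \eqref{fL},
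\begin{align*}
r_1T(K)r_2=T(Rr_2-r_1R)&=f_\ri(L_1)Rr_2-r_1Rf_\ri(L_2)\\
&=r_1\big(f(L_1)R-Rf(L_2)\big)r_2;
\end{align*}
the last step uses that $Rr_2$ maps into $\cd_{L_1}$. Since $r_1$ is injective and
the range of $r_2$ is $\cd_{L_2}$, the theorem follows. $\bl$

\section{\bf Lipschitz and commutator Lipschitz estimates}\label{lip}

Norms of densely defined operators are understood as the norms of their continuous
extensions. The next theorem contains \eqref{est}.

\begin{thm}\label{estimate}
Let $f\in\LIA(\C_+)$ be operator Lipschitz on $\R$. Let $L_1$ and $L_2$ be maximal
dissipative, and let $R$ and $L_1R-RL_2$ be bounded. Then
$$
\|f(L_1)R-Rf(L_2)\|\le\|f\|_{\OL(\R)}\|L_1R-RL_2\|.
$$
In particular, $\|f(L_1)-f(L_2)\|\le\|f\|_{\OL(\R)}\|L_1-L_2\|$ whenever $L_1-L_2$
is bounded.
\end{thm}

\Pf Combine Theorems \ref{formula} and \ref{bound}. $\bl$

\medskip

We also recover the facts, known from \cite{AP1} and \cite{AP2}, that neither the
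class of functions nor the constant can be improved.

\begin{thm}
For $f\in\LIA(\C_+)$ and $c\ge0$, the following are equivalent:

{\rm(a)} $\|f\|_{\OL(\R)}\le c$;

{\rm(b)} $\|f(L_1)-f(L_2)\|\le c\|L_1-L_2\|$ for all maximal dissipative $L_1$,
$L_2$ with bounded difference;

{\rm(c)} $f\in\OLA(\C_+)$ and $\|f\|_{\OLA}\le c$.
\end{thm}

\Pf Theorem \ref{estimate} shows that (a) implies (b). A bounded normal operator
with spectrum in $\clos\C_+$ is maximal dissipative, and for it the calculus of
\S\,\ref{diss} agrees with the one given by the spectral theorem (see
\cite[Ch.~III]{SNF}). So (b) implies (c). Finally, (c) implies (a) because
self-adjoint operators are normal. $\bl$

\end{document}
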